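\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{recap}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1} (recap).}\itshape}{\par\medskip}

\newcommand\nat{\mathbb N}
\newcommand\pow{\mathbb P}
\newcommand\Open{\mathcal O}
\newcommand\Alg{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Lim{\operatorname{Lim}}
\newcommand\upc{\mathop{\uparrow}\nolimits}
\newcommand\diff{\setminus}
\newcommand\bPi{\boldsymbol\Pi}
\newcommand\bSigma{\boldsymbol\Sigma}

\title{Spaces on which continuous valuations extend to measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

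\begin{abstract}
De Brecht, Goubault-Larrecq, Jia and Lyu proved that continuous valuations extend to Borel measures on LCS-complete spaces, namely on $G_\delta$ subspaces of locally compact sober spaces. We give a necessary and sufficient condition for extension on arbitrary spaces. We deduce that continuous valuations extend on all completely Baire spaces, and on arbitrary products of LCS-complete and regular spaces. Among the countably-based analytic $T_0$ spaces, those on which all continuous valuations extend are exactly the sober ones. That is as far as one can go in ZFC: the same statement for coanalytic spaces is equivalent to the Lebesgue measurability of all $\bSigma^1_2$ sets, and it is false for general countably-based spaces, even Hausdorff ones.
\end{abstract}

\section{Motivation}
\label{sec:intro}

On which topological spaces is every continuous valuation the restriction of a Borel measure? Let us say that such spaces have the \emph{extension property}. For locally finite valuations, Alvarez-Manilla proved extension theorems on regular spaces and on locally compact sober spaces \cite{AM} (see also \cite{AES,KL}), and de Brecht proved one on quasi-Polish spaces \cite{dB15}. De Brecht, Goubault-Larrecq, Jia and Lyu then showed that the $G_\delta$ subspaces of locally compact sober spaces, which they call \emph{LCS-complete}, have the extension property, and remarked that $G_\delta$ can be relaxed to $\bPi^0_2$ \cite[Theorem~1.1, Remark~18.2]{BGJL}. This is still the theorem that recent work relies on \cite{GL26,JXZ}.

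LCS-complete spaces enjoy many properties. One of them is that they are \emph{completely Baire}: all their closed subspaces are Baire \cite[Corollary~10.4]{BGJL}. Our first result is that nothing else is needed.

\begin{theorem}
\label{thm:baire}
Every continuous valuation on a completely Baire space extends to a Borel measure.
\end{theorem}

No sobriety, separation, countability or local finiteness assumption is made. The converse holds for core-compact spaces (Corollary~\ref{corl:corecompact}), but not in general, as the space of rationals shows. One would like a condition that is both necessary and sufficient.

The natural candidate is a form of sobriety. Whether sobriety suffices was a question of Alvarez-Manilla's, recalled in \cite[Section~4.1]{FPR}. Ji, Xu and Zhao have recently answered it in the negative, with a sequential Hausdorff space \cite[Propositions~7 and~8]{JXZ}. We show that sobriety is nonetheless the exact answer on a large class of spaces. Call a space \emph{analytic} (resp., \emph{coanalytic}) if it is homeomorphic to a subspace of $\pow(\nat)$, with the Scott topology, that is analytic (resp., coanalytic) as a subset of Cantor space. Such spaces are countably-based and $T_0$. Both classes contain all Borel subspaces of quasi-Polish spaces, by \cite[Corollary~24]{dB13}.

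\begin{theorem}
\label{thm:analytic}
An analytic space has the extension property if and only if it is sober.
\end{theorem}

For comparison, the countably-based LCS-complete spaces are just the quasi-Polish spaces \cite[Theorem~9.5]{BGJL}. We can also tell precisely where Theorem~\ref{thm:analytic} stops.

\begin{theorem}
\label{thm:coanalytic}
There is a countably-based Hausdorff space without the extension property. Moreover, the following are equivalent, and hence are all independent of ZFC:
\begin{enumerate}
\item every sober coanalytic space has the extension property;
\item every Hausdorff coanalytic space has the extension property;
\item every $\bSigma^1_2$ set of reals is Lebesgue measurable.
\end{enumerate}
\end{theorem}

Our last theorem covers spaces that need be neither countably-based nor completely Baire.

\begin{theorem}
\label{thm:prod}
Let ${(X_i)}_{i\in I}$ be a family of spaces, of any cardinality. Assume that each $X_i$ is LCS-complete, or regular, or sober and analytic, or a saturated subspace of a coherent locally compact sober space. Then every $\bPi^0_2$ subspace of $\prod_{i\in I}X_i$ has the extension property.
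\end{theorem}

In particular, the countable intersections of open sets in \cite[Theorem~1.1]{BGJL} can be replaced by arbitrary intersections when the ambient space is coherent. We will see that coherence cannot be dropped there.

The plan is as follows. After Sections~\ref{sec:prelim} and~\ref{sec:basic}, which contain background and two reductions, we prove a necessary and sufficient condition for extension, valid on every space, in Section~\ref{sec:criterion}. All our positive results derive from it. We obtain Theorem~\ref{thm:baire} in Section~\ref{sec:baire}, and we reduce the general question to sober spaces in Section~\ref{sec:sober}. Theorems~\ref{thm:analytic}, \ref{thm:coanalytic} and~\ref{thm:prod} are proved in Sections~\ref{sec:cb}, \ref{sec:failure} and~\ref{sec:prod} respectively. Section~\ref{sec:conc} lists some questions.

\section{Preliminaries}
\label{sec:prelim}

Our references are \cite{GL} for topology and \cite{Kechris} for descriptive set theory.

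We write $\Open X$ for the lattice of open subsets of $X$, and $\Alg X$ for the Boolean algebra of sets that it generates. A \emph{crescent} is a set $U\diff V$ with $U,V$ open; we may always take $V\subseteq U$. A $\bPi^0_2$ subset is the complement of a countable union of crescents. A \emph{saturated} set is an intersection of open sets. Neither compactness nor regularity includes any further separation axiom. A space is \emph{coherent} if the intersection of any two compact saturated sets is compact. For open sets, $U\Subset V$ means that $U\subseteq Q\subseteq V$ for some compact saturated set $Q$. In a locally compact space, every open set $V$ is the union of the open sets $U\Subset V$.

A space is \emph{sober} if every irreducible closed set is the closure of a unique point. Equivalently, every completely prime filter of open sets is the filter of open neighborhoods of a unique point. By the Hofmann--Mislove theorem, every Scott-open filter of open subsets of a sober space is the filter of open neighborhoods of a compact saturated set. The \emph{sobrification} $X^s$ is the set of irreducible closed subsets of $X$, with open sets $\Diamond U=\{I\mid I\cap U\neq\emptyset\}$, $U\in\Open X$. The map $\Diamond$ is an isomorphism from $\Open X$ onto $\Open X^s$.

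A \emph{valuation} is a monotonic map $\nu\colon\Open X\to[0,\infty]$ such that $\nu(\emptyset)=0$ and $\nu(U)+\nu(V)=\nu(U\cup V)+\nu(U\cap V)$. It is \emph{continuous} if it preserves directed suprema, and \emph{bounded} if $\nu(X)<\infty$. By the Smiley--Horn--Tarski theorem \cite{Smiley,HT}, a bounded valuation has a unique non-negative, finitely additive extension to $\Alg X$, which we denote by the same letter. Two bounded Borel measures that agree on $\Open X$ are equal.

Given a bounded measure, the words \emph{measurable}, \emph{null} and \emph{conull} refer to its completion. A set is \emph{thick} if it meets every measurable set of positive measure. A thick set remains thick after the removal of a null set, and a measurable thick set is conull. We will also need the following.
\begin{itemize}
\item[(F)] A subset $D$ of a product of two probability spaces is thick, provided that its section $D_s$ is thick for a thick set of values of $s$.
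\end{itemize}
Indeed, let $M$ be a set of positive measure in the product $\sigma$-algebra. By Fubini's theorem, $M_s$ has positive measure for all $s$ in a set of positive measure. For one such $s$, $D_s$ is thick, hence meets $M_s$.

A subset of a Polish space is \emph{universally measurable} if it is measurable for every bounded Borel measure. Analytic sets are universally measurable. The $\bSigma^1_2$ subsets of a Polish space $Z$ are the projections of the coanalytic subsets of $Z\times\Omega$, where $\Omega=\{0,1\}^\nat$ is Cantor space. Both classes are closed under countable unions and intersections, Borel preimages and projections. Let (M) be the statement that all $\bSigma^1_2$ sets of reals are Lebesgue measurable. By the isomorphism theorem for measures \cite[17.41]{Kechris}, (M) holds if and only if all $\bSigma^1_2$ subsets of $\Omega$ are universally measurable. It fails in G\"odel's constructible universe \cite[Chapter~25]{Jech}, and it follows from Martin's axiom together with the negation of the continuum hypothesis \cite{MS}.

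\section{Definition and basic properties}
\label{sec:basic}

\begin{definition}
A space $X$ has the \emph{extension property} if every continuous valuation on $X$ is the restriction to $\Open X$ of a measure on the Borel $\sigma$-algebra of $X$.
\end{definition}

The arguments for the next two lemmas are essentially those of \cite[Section~18]{BGJL}.

\begin{lemma}
\label{lemma:bounded}
If every bounded continuous valuation on $X$ extends to a Borel measure, then $X$ has the extension property.
\end{lemma}
\begin{proof}
Let $\nu$ be a continuous valuation. The open sets $U$ such that $\nu(U)<\infty$ form a directed family, whose union we call $U_\infty$. For each of them, let $m_U$ be the Borel measure that extends $V\mapsto\nu(U\cap V)$. When $U\subseteq U'$, the bounded measures $m_U$ and $E\mapsto m_{U'}(E\cap U)$ agree on open sets. They are therefore equal, and $m_U\leq m_{U'}$. Hence $m=\sup_U m_U$ is a directed supremum of measures, thus a measure, and $m(V)=\nu(V\cap U_\infty)$ for every open set $V$.

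Now add to $m$ the measure that is $0$ on the Borel subsets of $U_\infty$ and $\infty$ on all other Borel sets. The sum extends $\nu$, since $\nu(V)=\infty$ for every open set $V\not\subseteq U_\infty$.
\end{proof}

\begin{lemma}
\label{lemma:pi02}
If $Y$ has the extension property, then so does every $\bPi^0_2$ subspace $X$ of $Y$.
\end{lemma}
\begin{proof}
Write $Y\diff X=\bigcup_n(U_n\diff V_n)$ with $V_n\subseteq U_n$ open. Given a bounded continuous valuation $\nu$ on $X$, let $m$ be a Borel measure on $Y$ that extends $U\mapsto\nu(U\cap X)$. Since $U_n\cap X=V_n\cap X$, we have $m(U_n\diff V_n)=0$. Hence $X$ is a conull Borel set, and the restriction of $m$ to $X$ extends $\nu$. We conclude by Lemma~\ref{lemma:bounded}.
\end{proof}

\section{A criterion for extension}
\label{sec:criterion}

We move valuations to a compact Hausdorff space, where they become measures. This device is classical: see \cite{YH} for finitely additive measures and \cite{Knowles} for completely regular spaces.

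Let $SX$ be the Stone space of $\Alg X$. Its points are the ultrafilters $p$ of $\Alg X$, and its clopen sets are the sets $\widehat C=\{p\mid C\in p\}$, $C\in\Alg X$. By the Riesz representation theorem, for every bounded valuation $\nu$ on $X$ there is a unique Radon measure $\widehat\nu$ on $SX$ such that $\widehat\nu(\widehat C)=\nu(C)$ for all $C\in\Alg X$. Measure-theoretic terms on $SX$ always refer to $\widehat\nu$. By inner regularity, a subset of $SX$ is thick as soon as every compact set disjoint from it is null.

In this section, $X$ is any space and $\nu$ is a bounded continuous valuation on $X$.

\begin{lemma}
\label{lemma:ae}
For every family of open sets ${(U_i)}_{i\in I}$, with union $U$, there is a countable subset $J$ of $I$ such that $\widehat U\diff\bigcup_{i\in J}\widehat{U_i}$ is null.
\end{lemma}
\begin{proof}
By continuity, there are finite sets $J_k\subseteq I$ with $\nu(U\diff\bigcup_{i\in J_k}U_i)<2^{-k}$, $k \in \nat$. Take $J=\bigcup_kJ_k$.
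\end{proof}

\begin{definition}
A point $x\in X$ is a \emph{limit} of $p\in SX$ if every open neighborhood of $x$ is in $p$. Given $\B\subseteq\Open X$, it is a \emph{$\B$-limit} of $p$ if, in addition, $x$ belongs to every element of $\B\cap p$. We write $\Lim(\B)$ for the set of those $p\in SX$ that have a $\B$-limit.
\end{definition}

If $x$ is a $\B$-limit of $p$, then the equivalence $x\in C\Leftrightarrow C\in p$ holds for every $C\in\B$, hence for every $C$ in the Boolean algebra generated by $\B$.

\begin{lemma}
\label{lemma:cover}
Let $\B$ be a finite (resp., countable) family of open sets, and $K$ be a compact subset of $SX$ that is disjoint from $\Lim(\B)$. Then $X$ is the union of finitely (resp., countably) many crescents $C$ such that $K\cap\widehat C$ is null.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the family of finite unions of elements of $\B$, including $\emptyset$. For $V\in\mathcal V$, let $U_V$ be the union of all the open sets $U$ such that $K\cap(\widehat U\diff\widehat V)=\emptyset$. By Lemma~\ref{lemma:ae}, $K\cap(\widehat{U_V}\diff\widehat V)$ is null. It remains to see that the crescents $U_V\diff V$, $V\in\mathcal V$, cover $X$.

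Fix $x\in X$. The clopen sets $\widehat U\diff\widehat V$, where $x\in U\in\Open X$ and $x\notin V\in\mathcal V$, form a filtered family. Any $p$ in their intersection contains every open neighborhood of $x$, and contains no element of $\B$ that misses $x$. In other words, $x$ is a $\B$-limit of $p$, so $p\notin K$. By compactness, one of these sets $\widehat U\diff\widehat V$ is disjoint from $K$. Then $U\subseteq U_V$, and $x\in U_V\diff V$.
\end{proof}

\begin{definition}
A \emph{singular} valuation on $X$ is a bounded continuous valuation $\rho$ such that $X$ is the union of countably many crescents $C$ with $\rho(C)=0$.
\end{definition}

The difference between continuous valuations and measures turns out to be the difference between finite and countable families $\B$.

\begin{theorem}
\label{thm:criterion}
Let $\nu$ be a bounded continuous valuation on a space $X$. Then $\Lim(\B)$ is thick for every finite family $\B$ of open sets. Moreover, the following are equivalent:
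\begin{enumerate}
\item $\nu$ extends to a Borel measure;
\item the only singular valuation $\rho$ such that $\rho\leq\nu$ on $\Alg X$ is zero;
\item $\Lim(\B)$ is thick for every countable family $\B$ of open sets.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\B$ be finite, and $K$ be compact and disjoint from $\Lim(\B)$. Lemma~\ref{lemma:cover} gives a finite cover of $X$ by crescents $C$ with $K\cap\widehat C$ null. The sets $\widehat C$ then cover $SX$, so $K$ is null.

$1\Rightarrow2$. Let ${(C_n)}_{n\in\nat}$ be a cover of $X$ by crescents with $\rho(C_n)=0$. The sets $D_n=X\diff(C_0\cup\dots\cup C_n)$ decrease to $\emptyset$. We have $\rho(X)=\rho(D_n)\leq\nu(D_n)$, and $\nu(D_n)$ tends to $0$ by item~1.

$2\Rightarrow3$. Let $K$ be compact and disjoint from $\Lim(\B)$, and define $\rho(C)=\widehat\nu(K\cap\widehat C)$ for $C\in\Alg X$. This is finitely additive, and $\rho\leq\nu$. If $U$ is a directed union of open sets $U_i$, then $\inf_i\rho(U\diff U_i)\leq\inf_i\nu(U\diff U_i)=0$, so $\rho$ is a continuous valuation. It is singular by Lemma~\ref{lemma:cover}. Hence $\widehat\nu(K)=\rho(X)=0$.

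$3\Rightarrow1$. By Carath\'eodory's theorem, it suffices to show that every descending sequence ${(D_n)}_{n\in\nat}$ in $\Alg X$ with $\inf_n\nu(D_n)>0$ has a non-empty intersection. Choose a countable family $\B\subseteq\Open X$ that generates a Boolean algebra containing every $D_n$. The set $\bigcap_n\widehat{D_n}$ has positive measure, so one of its elements $p$ has a $\B$-limit $x$. Since every $D_n$ is in $p$, $x$ is in every $D_n$.
\end{proof}

With Lemma~\ref{lemma:bounded}, and taking $\nu=\rho$ for the `only if' direction, we obtain:

\begin{corollary}
\label{corl:singular}
A space has the extension property if and only if its only singular valuation is zero. \qed
\end{corollary}

\section{Completely Baire spaces}
\label{sec:baire}

A space is \emph{Baire} if every countable intersection of dense open sets is dense. Complete Baireness was used in a related way by Heckmann, who showed that quotients of the open set lattice of a completely Baire space by countable relations are spatial \cite[Theorem~3.13]{Heckmann}.

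\begin{recap}{thm:baire}
Every completely Baire space $X$ has the extension property.
\end{recap}
\begin{proof}
By Corollary~\ref{corl:singular}, it is enough to derive a contradiction from the existence of a non-zero singular valuation $\rho$. Let $N$ be the union of all the open sets on which $\rho$ vanishes. They form a directed family, so $\rho(N)=0$. The closed set $F=X\diff N$ is therefore non-empty.

$F$ is Baire, and is covered by countably many crescents on which $\rho$ vanishes. For one of them, say $C=U\diff V$, the set $C\cap F$ is not nowhere dense in $F$. Hence there is an open subset $W$ of $X$ such that
\[
\emptyset\neq W\cap F\subseteq\overline{C\cap F}.
\]
Since $W$ meets $\overline{C\cap F}$, it meets $C\cap F$, so $W\cap U$ meets $F$. On the other hand, $\overline{C\cap F}$ is disjoint from $V$, so $W\cap U\cap F\subseteq C$. Thus $W\cap U\subseteq C\cup N$, which gives $\rho(W\cap U)=0$. Then $W\cap U$ is included in $N$, and cannot meet $F$.
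\end{proof}

\begin{remark}
Theorem~\ref{thm:baire} and Lemma~\ref{lemma:pi02} contain \cite[Theorem~1.1, Remark~18.2]{BGJL}, and their proofs use no earlier extension theorem for continuous valuations. The gain is strict. For instance, an uncountable set with the cofinite topology is completely Baire. It is neither regular nor sober, whereas $\bPi^0_2$ subspaces of sober spaces are sober \cite[Proposition~7.1]{BGJL}.
\end{remark}

\section{Sobriety}
\label{sec:sober}

In an irreducible space, all non-empty open sets are dense. Such a space is therefore Baire if and only if any countably many non-empty open sets have a point in common. The two-valued valuations in the next proof are the usual source of counterexamples on non-sober spaces, see for example \cite[Section~4.1]{FPR}.

\begin{proposition}
\label{prop:sobrif}
A space $X$ has the extension property if and only if $X^s$ has it and every irreducible closed subset of $X$ is Baire.
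\end{proposition}
\begin{proof}
Assume that $X$ has the extension property. Given a continuous valuation $\nu$ on $X^s$, extend $U\mapsto\nu(\Diamond U)$ to a measure on $X$. Its image under the continuous map $x\mapsto\overline{\{x\}}$ extends $\nu$. Next, let $I$ be irreducible and closed. Sending the open sets that meet $I$ to $1$, and the others to $0$, defines a continuous valuation. For the probability measure that extends it, $I$ and all the open sets that meet $I$ are conull. Hence any countably many of those open sets have a common point in $I$.

Conversely, let $\rho$ be singular on $X$, say $X=\bigcup_n(U_n\diff V_n)$ with $V_n\subseteq U_n$ and $\rho(U_n)=\rho(V_n)$. Given $I\in X^s$, pick a point $x\in I$ that lies in all the sets $V_n$ that meet $I$. For some $n$, $x$ is in $U_n\diff V_n$, and then $I\in\Diamond U_n\diff\Diamond V_n$. This shows that $\Diamond U\mapsto\rho(U)$ is a singular valuation on $X^s$. By Corollary~\ref{corl:singular}, $\rho=0$, and $X$ has the extension property.
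\end{proof}

\begin{corollary}
\label{corl:sober}
Every countably-based $T_0$ space with the extension property is sober.
\end{corollary}
\begin{proof}
Fix a countable base. Every irreducible closed set $I$ has a point that lies in all the basic open sets that meet $I$, and $I$ is the closure of that point.
\end{proof}

A space is \emph{core-compact} if and only if its sobrification is locally compact. The latter is then LCS-complete, hence completely Baire. The following shows that Theorem~\ref{thm:baire} is optimal on such spaces.

\begin{corollary}
\label{corl:corecompact}
Let $X$ be core-compact, or more generally let $X^s$ be completely Baire. Then $X$ has the extension property if and only if $X$ is completely Baire.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:baire}. Assume the extension property, and let $F$ be closed in $X$. Let $U$ and $D_n$, $n\in\nat$, be open sets such that $U$ meets $F$ and each $D_n\cap F$ is dense in $F$. The set $F'=\{I\in X^s\mid I\subseteq F\}$ is closed, and $\Diamond W$ meets $F'$ if and only if $W$ meets $F$. Hence $\Diamond U$ meets $F'$, and each $\Diamond D_n\cap F'$ is dense in $F'$. Since $F'$ is Baire, some $I\in F'$ meets $U$ and every $D_n$. By Proposition~\ref{prop:sobrif}, $I$ is Baire, so $U\cap\bigcap_nD_n$ meets $I$, and therefore $F$.
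\end{proof}

\section{Countably-based spaces}
\label{sec:cb}

The Scott topology on $\pow(\nat)$ has a base consisting of the sets $\upc a=\{z\mid a\subseteq z\}$, $a$ finite. It has the same Borel sets as the Cantor topology. Every countably-based $T_0$ space embeds into $\pow(\nat)$ with the Scott topology: enumerate a subbase, and send each point to the set of indices of its subbasic neighborhoods.

In this section, $X$ is a subspace of $\pow(\nat)$ with the Scott topology. For $n\in\nat$, let
\[
X^{(n)}=\{z\in\pow(\nat)\mid z\cap\{0,\dots,n-1\}\subseteq x\subseteq z\text{ for some }x\in X\}.
\]
This is a descending sequence of supersets of $X$.

\begin{lemma}
\label{lemma:approx}
If $X$ is sober, then $X=\bigcap_nX^{(n)}$.
\end{lemma}
\begin{proof}
Let $z$ be in every $X^{(n)}$. The set $I=\{x\in X\mid x\subseteq z\}$ is closed in $X$, and for finite $a$, it meets $\upc a$ if and only if $a\subseteq z$. It follows that $I$ is non-empty, and that if it meets $\upc a$ and $\upc b$, then it meets their intersection $\upc(a\cup b)$. Hence $I$ is irreducible, and is the closure of some $x\in X$. Then $x$ and $z$ have the same finite subsets, so $z=x$.
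\end{proof}

Define $f\colon SX\to\pow(\nat)$ by $f(p)=\{k\mid X\cap\upc\{k\}\in p\}$. This map is continuous for the Cantor topology. For finite $a$, $X\cap\upc a$ is in $p$ if and only if $a\subseteq f(p)$. In particular, $x\in X$ is a limit of $p$ if and only if $x\subseteq f(p)$.

\begin{lemma}
\label{lemma:f}
Let $\nu$ be a bounded continuous valuation on $X$, and $m$ be the image of $\widehat\nu$ under $f$.
\begin{enumerate}
\item Every $X^{(n)}$ is thick for $m$.
\item For every countable $\B\subseteq\Open X$, the set $f^{-1}(X)\diff\Lim(\B)$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $f^{-1}(X^{(n)})=\Lim(\{X\cap\upc\{k\}\mid k<n\})$. This is thick by Theorem~\ref{thm:criterion}, so it meets $f^{-1}(E)$ for every Borel set $E$ with $m(E)>0$.

2. By Lemma~\ref{lemma:ae}, for almost every $p$, each $B\in\B\cap p$ includes a basic open set $X\cap\upc a$ that is in $p$. In that case $f(p)\in\upc a$. If in addition $f(p)\in X$, then $f(p)$ is a $\B$-limit of $p$.
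\end{proof}

For countably-based spaces, the extension property amounts to the continuity of outer measures along a single descending sequence of sets:

\begin{theorem}
\label{thm:cb}
A subspace $X$ of $\pow(\nat)$ has the extension property if and only if $X$ is thick for every bounded Borel measure on $\pow(\nat)$ for which all the sets $X^{(n)}$ are thick.
\end{theorem}
\begin{proof}
Assume the latter condition, and let $\nu$ and $m$ be as in Lemma~\ref{lemma:f}. Then $X$ is thick for $m$. If $K\subseteq SX$ is compact and of positive measure, then $f[K]$ is closed in the Cantor topology and $m(f[K])>0$, so $f[K]$ meets $X$. Hence $f^{-1}(X)$ is thick, and so is $\Lim(\B)$ for every countable $\B$. We conclude by Theorem~\ref{thm:criterion} and Lemma~\ref{lemma:bounded}.

Conversely, assume the extension property, and let $m$ make every $X^{(n)}$ thick. We claim that $m(U\diff V)=0$ for all Scott-open sets $U,V$ such that $U\cap X\subseteq V$. Otherwise, $m(\upc a\diff V)>0$ for some finite $a$ with $\upc a\subseteq U$. Pick $n$ such that $a\subseteq\{0,\dots,n-1\}$, and pick $z\in X^{(n)}\cap(\upc a\diff V)$. There is an $x\in X$ such that $a\subseteq x\subseteq z$. Then $x\in U\cap X\subseteq V$, so $z\in V$, a contradiction.

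Therefore $\nu(U\cap X)=m(U)$ defines a valuation $\nu$ on $X$. Let ${(U_i\cap X)}_{i\in I}$ be directed. Since $\pow(\nat)$ is countably-based, $m(\bigcup_iU_i)$ is the supremum of the measures of finite subunions, and by the claim each of those measures is at most some $m(U_i)$. Hence $\nu$ is continuous. Let $m'$ be a Borel measure on $X$ that extends $\nu$. The measures $m$ and $E\mapsto m'(E\cap X)$ agree on Scott-open sets, hence are equal. In particular, every Borel set disjoint from $X$ is null for $m$.
\end{proof}

\begin{proposition}
\label{prop:conull}
Let $X\subseteq\pow(\nat)$ be sober. Assume that $X$ is analytic in Cantor space, or that $X$ is $\bSigma^1_2$ and \textup{(M)} holds. Then $\Lim(\B)$ is conull for every bounded continuous valuation and every countable $\B\subseteq\Open X$. In particular, $X$ has the extension property.
\end{proposition}
\begin{proof}
The set $X^{(n)}$ is a projection of the intersection of $X\times\pow(\nat)$ with a closed set. It is therefore analytic, resp.\ $\bSigma^1_2$, and universally measurable in both cases. By Lemma~\ref{lemma:f}, item~1, it is conull for $m$. By Lemma~\ref{lemma:approx}, $X$ is conull for $m$, so $f^{-1}(X)$ is conull. Item~2 of Lemma~\ref{lemma:f} gives the first claim. The second one follows by Theorem~\ref{thm:criterion} and Lemma~\ref{lemma:bounded}.
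\end{proof}

\begin{recap}{thm:analytic}
An analytic space has the extension property if and only if it is sober.
\end{recap}
\begin{proof}
By Corollary~\ref{corl:sober} and Proposition~\ref{prop:conull}.
\end{proof}

\section{The failure of extension beyond analytic spaces}
\label{sec:failure}

We refine a metrizable topology in such a way that outer measure is a continuous valuation on the new open sets. The example of Ji, Xu and Zhao \cite[Section~3]{JXZ} rests on the same principle, and their verification also compares each new open set with an old one, as we do below. Our topologies are different, and are countably-based.

Let $Z=\Omega^\nat$, another copy of Cantor space. Given two disjoint subsets $D$ and $D'$ of $\Omega$, we put
\[
E_n=\{z\in Z\mid z_0,\dots,z_{n-1}\in D,\ z_n\in D'\},\qquad
X=\bigcup_{n\in\nat}E_n,\qquad
R_n=\bigcup_{k>n}E_k.
\]
The sets $E_n$ are pairwise disjoint, so the sets $R_n$ decrease to $\emptyset$. Let $\mathcal W$ be a countable family of subsets of $X$ such that every $R_n$ is in $\mathcal W$, and every element of $\mathcal W$ includes some $R_n$. We write $X(D,D',\mathcal W)$ for $X$ with the topology generated by $\mathcal W$ and by the traces of the open subsets of $Z$. This is a countably-based Hausdorff space.

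\begin{lemma}
\label{lemma:tower}
If $D$ and $D'$ are both thick for some Borel probability measure on $\Omega$, then $X(D,D',\mathcal W)$ does not have the extension property.
\end{lemma}
\begin{proof}
Let $\lambda$ be the corresponding product measure on $Z$, and $\lambda^*$ be its outer measure. By (F) and induction, every $E_n$ is thick for $\lambda$, hence so is every $R_n$.

For $U$ open in $X$, let $U^\sharp$ be the union of the open subsets $G$ of $Z$ such that $G\cap R_n\subseteq U$ for some $n$. The map $U\mapsto U^\sharp$ is monotonic. It preserves binary intersections, since the sets $R_n$ decrease. Also $U\subseteq U^\sharp$, because $U$ is a union of sets $G\cap W$ where $G$ is open in $Z$ and $W$ includes some $R_n$.

Countably many of the sets $G$ suffice to cover $U^\sharp$. A Borel subset of $U^\sharp$ of positive measure therefore meets one of them in positive measure, hence meets the corresponding set $G\cap R_n$, hence meets $U$. It follows that $\lambda^*(U)=\lambda(U^\sharp)$. Call this number $\nu(U)$.

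If $U$ is the union of a family of open sets $U_i$, then $U\subseteq\bigcup_iU_i^\sharp\subseteq U^\sharp$, so $\nu(U)=\lambda(\bigcup_iU_i^\sharp)$. Together with $\nu(U\cap V)=\lambda(U^\sharp\cap V^\sharp)$, and the fact that $\lambda$ restricts to a continuous valuation on $Z$, this shows that $\nu$ is a continuous valuation. We have $\nu(X)=\nu(R_n)=1$ for every $n$, while the sets $R_n$ decrease to $\emptyset$. No measure can extend $\nu$.
\end{proof}

For $A\subseteq\Omega$, let $X_A=X(A,\Omega\diff A,\{R_n\mid n\in\nat\})$.

\begin{proposition}
\label{prop:um}
The countably-based Hausdorff space $X_A$ has the extension property if and only if $A$ is universally measurable.
\end{proposition}
\begin{proof}
Suppose that $A$ is not measurable for some bounded Borel measure. Choose Borel sets $A_-\subseteq A\subseteq A_+$ whose measures are the inner and the outer measure of $A$. Both $A$ and its complement are thick for the normalized restriction of the measure to $A_+\diff A_-$, and Lemma~\ref{lemma:tower} applies.

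Conversely, let $A$ be universally measurable. Then so is each $E_n$. Every open subset of $X_A$ is a countable union of sets $G\cap X_A$ and $G\cap R_n$ with $G$ open in $Z$, so it is universally measurable too. Fix a bounded continuous valuation on $X_A$. For $p\in SX_A$, the clopen subsets $G$ of $Z$ such that $G\cap X_A\in p$ are the clopen neighborhoods of a unique point $g(p)\in Z$, and the map $g$ is continuous. A point $x\in E_n$ is a limit of $p$ if and only if $x=g(p)$ and $R_k\in p$ for all $k<n$. Hence the sets
\[
\Lim(\emptyset)=\bigcup_n\Bigl(g^{-1}(E_n)\cap\bigcap_{k<n}\widehat{R_k}\Bigr),
\qquad
\Lim(\{U\})=\Lim(\emptyset)\diff\bigl(\widehat U\diff g^{-1}(U)\bigr)
\]
are measurable, for every open set $U$. They are thick by Theorem~\ref{thm:criterion}, hence conull. Since limits are unique, $\Lim(\B)=\Lim(\emptyset)\cap\bigcap_{U\in\B}\Lim(\{U\})$, which is conull when $\B$ is countable. We conclude by Theorem~\ref{thm:criterion} and Lemma~\ref{lemma:bounded}.
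\end{proof}

For coanalytic spaces, we use two classical theorems, in which $P$ and $P'$ are Polish spaces.
\begin{itemize}
\item \emph{Ranks} \cite[34.4]{Kechris}. For every coanalytic set $C\subseteq P$, there are a map $\varphi\colon C\to\omega_1$ and an analytic relation $\preceq$ on $P$ with the following property: for all $c\in C$ and $c'\in P$, $c'\preceq c$ if and only if $c'\in C$ and $\varphi(c')\leq\varphi(c)$.
\item \emph{Novikov--Kond\^o uniformization} \cite[36.14]{Kechris}. Every coanalytic set $C\subseteq P\times P'$ includes a coanalytic set that is the graph of a function defined on the projection of $C$ to $P$.
\end{itemize}
The next proof adapts Sierpi\'nski's well-known argument against the measurability of well-orderings.

\begin{lemma}
\label{lemma:two}
If \textup{(M)} fails, then there are two disjoint $\bSigma^1_2$ subsets of Cantor space that are both thick for some Borel probability measure.
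\end{lemma}
\begin{proof}
Let $A\subseteq\Omega$ be $\bSigma^1_2$ and not measurable for a Borel probability measure $\lambda$. Write $A$ as the first projection of a coanalytic set $C\subseteq\Omega^2$, and take $\varphi$ and $\preceq$ as above. Let $r(s)=\min\{\varphi(s,w)\mid(s,w)\in C\}$ if $s\in A$, and $r(s)=\omega_1$ otherwise.

For $\alpha<\omega_1$, the set $A_\alpha=\{s\mid r(s)\leq\alpha\}$ is analytic. Indeed, it is the projection of a countable union of sets $\{c'\mid c'\preceq c\}$, with one $c\in C$ for each value of $\varphi$ that is at most $\alpha$. The numbers $\lambda(A_\alpha)$, $\alpha<\omega_1$, are non-decreasing, hence constant from some $\beta<\omega_1$ on. Since $A$ is not measurable, $A\diff A_\beta$ is not null. Let $H$ be a Borel superset of $A\diff A_\beta$ of least measure, and $\lambda'$ be the normalized restriction of $\lambda$ to $H$. Every measurable subset of $H$ that misses $A\diff A_\beta$ is null. Therefore, for $\lambda'$, $A$ is thick and $A_\beta$ is null, and then every $A_\alpha$ is null.

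Now let $D=\{(s,t)\in\Omega^2\mid r(s)<r(t)\}$. It is $\bSigma^1_2$, because
\[
(s,t)\in D\iff\exists w\,\bigl[(s,w)\in C\text{ and }\forall v\ (t,v)\not\preceq(s,w)\bigr],
\]
and the condition in brackets is coanalytic. For $s\in A$, the section $D_s=\Omega\diff A_{r(s)}$ is conull. By (F), $D$ is thick for $\lambda'\otimes\lambda'$. So is its mirror image $D'=\{(s,t)\mid r(t)<r(s)\}$, which is disjoint from $D$. Finally, $\Omega^2$ is homeomorphic to $\Omega$.
\end{proof}

\begin{recap}{thm:coanalytic}
Some countably-based Hausdorff space lacks the extension property. All sober (resp., all Hausdorff) coanalytic spaces have the extension property if and only if \textup{(M)} holds.
\end{recap}
\begin{proof}
For the first part, apply Proposition~\ref{prop:um} to a non-measurable set. If (M) holds, then sober coanalytic spaces, and in particular Hausdorff ones, have the extension property by Proposition~\ref{prop:conull}.

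Assume that (M) fails, and take $D,D'\subseteq\Omega$ from Lemma~\ref{lemma:two}. Each $E_n$ is $\bSigma^1_2$. By uniformization, there is a map $g_n\colon E_n\to\Omega$ whose graph $\Gamma_n$ is coanalytic in $Z\times\Omega$. Let $\mathcal W$ consist of the sets
\[
W_{n,O}=R_n\cup g_n^{-1}(O),\qquad n\in\nat,\ O\text{ clopen in }\Omega.
\]
Note that $W_{n,\emptyset}=R_n$. By Lemma~\ref{lemma:tower}, the Hausdorff space $X=X(D,D',\mathcal W)$ lacks the extension property. We show that it is coanalytic.

Let $J$ be the countably infinite set made of the clopen subsets $G$ of $Z$ and of the pairs $(n,O)$. It indexes a subbase of $X$, consisting of the sets $G\cap X$ and $W_{n,O}$, and this yields an embedding $e\colon X\to\pow(J)$. For $k\in\nat$, define $\Phi_k\colon Z\times\Omega\to\pow(J)$ by
\[
\Phi_k(z,w)=\{G\mid z\in G\}\cup\{(n,O)\mid n<k,\text{ or }n=k\text{ and }w\in O\}.
\]
This map is injective, and continuous for the Cantor topology. By compactness it is a homeomorphism onto a closed set, so $\Phi_k[\Gamma_k]$ is coanalytic. For $x\in E_k$, we have $e(x)=\Phi_k(x,g_k(x))$. Hence $e[X]=\bigcup_k\Phi_k[\Gamma_k]$ is coanalytic.
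\end{proof}

\section{Products and saturated subspaces}
\label{sec:prod}

Uncountable products of LCS-complete spaces need not be completely Baire: the diagonal of $\prod_{r\in\mathbb R\diff\mathbb Q}(\mathbb R\diff\{r\})$ is a closed copy of $\mathbb Q$. We handle them through the following notion.

\begin{definition}
A space $X$ is \emph{tame} if $\Lim(\emptyset)\diff\Lim(\B)$ is null, for every bounded continuous valuation on $X$ and every countable $\B\subseteq\Open X$.
\end{definition}

Since $\Lim(\emptyset)$ is always thick, tame spaces have the extension property, by Theorem~\ref{thm:criterion} and Lemma~\ref{lemma:bounded}.

\begin{proposition}
\label{prop:tame}
The following spaces $X$ are tame:
\begin{enumerate}
\item sober analytic spaces;
\item regular spaces;
\item LCS-complete spaces;
\item saturated subspaces of coherent locally compact sober spaces.
\end{enumerate}
\end{proposition}
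\begin{proof}
Fix a bounded continuous valuation and a countable family $\B\subseteq\Open X$. Item~1 follows from Proposition~\ref{prop:conull}.

2. By regularity and Lemma~\ref{lemma:ae}, for almost every $p$, each $B\in\B\cap p$ includes the closure of some open set $W\in p$. Let $x$ be a limit of such a $p$. Every open neighborhood of $x$ is in $p$, hence meets $W$. Therefore $x\in\overline W\subseteq B$, and $x$ is a $\B$-limit of $p$.

3. Let $X=\bigcap_nW_n$, where each $W_n$ is open in a locally compact sober space $Y$. Call an open subset $U$ of $Y$ \emph{$p$-large} if $U\cap X\in p$. By local compactness and Lemma~\ref{lemma:ae}, we can attach to each $U\in\Open Y$ countably many open sets $U'\Subset U$ such that, for almost every $p$, if $U$ is $p$-large then so is one of these $U'$. Choose a countable family $\mathcal C\subseteq\Open Y$ that contains every $W_n$, contains a set with trace $B$ on $X$ for each $B\in\B$, is closed under binary intersections, and contains the sets attached to each of its elements.

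For almost every $p$, each $p$-large $U\in\mathcal C$ then has a $p$-large $U'\in\mathcal C$ with $U'\Subset U$. For such a $p$, the open subsets of $Y$ that include a $p$-large element of $\mathcal C$ form a Scott-open filter. By the Hofmann--Mislove theorem, they are the open neighborhoods of a compact set $Q$. In particular, $Q\subseteq X$, $Q\subseteq B$ for every $B\in\B\cap p$, and all the open neighborhoods of $Q$ are $p$-large. If no point of $Q$ were a limit of $p$, then $Q$ would be covered by finitely many open sets that are not $p$-large. Their union would not be $p$-large either, which is impossible. Hence some point of $Q$ is a limit of $p$, and it is a $\B$-limit.

4. Let $X$ be saturated in a coherent locally compact sober space $Y$. Let $\mathcal G_p$ be the set of those $U\in\Open Y$ such that some $U'\Subset U$ is $p$-large. For each $B\in\B$, choose $U_B\in\Open Y$ with trace $B$. By Lemma~\ref{lemma:ae}, for almost every $p$, $U_B$ is in $\mathcal G_p$ for every $B\in\B\cap p$. Consider such a $p$, and assume that it has a limit $x$.

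By local compactness, $\mathcal G_p$ contains all the open neighborhoods of $x$ in $Y$. By coherence, it is a filter. It is completely prime: if $U'\Subset\bigcup_iU_i$ and $U'$ is $p$-large, then $U'$ is covered by finitely many open sets $V$, each satisfying $V\Subset U_i$ for some $i$, and one of those is $p$-large. By sobriety, $\mathcal G_p$ is the filter of open neighborhoods of a point $y\in Y$. Every open neighborhood of $x$ contains $y$, and $X$ is saturated, so $y\in X$. All the elements of $\mathcal G_p$ are $p$-large, so $y$ is a limit of $p$. It is a $\B$-limit, by our choice of $p$.
\end{proof}

\begin{proposition}
\label{prop:prod}
Every product $X=\prod_{i\in I}X_i$ of tame spaces is tame.
\end{proposition}
\begin{proof}
Let $\nu$ be a bounded continuous valuation on $X$, and $\nu_i$ be its image under the projection $\pi_i$. The map $q_i\colon SX\to SX_i$ defined by $q_i(p)=\{C\mid\pi_i^{-1}(C)\in p\}$ is continuous. The image of $\widehat\nu$ under $q_i$ is $\widehat{\nu_i}$, since both are Radon measures and they agree on clopen sets.

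Let $\B\subseteq\Open X$ be countable. By Lemma~\ref{lemma:ae}, there is a countable family $\B'$ of basic open subsets of $X$ such that, for almost every $p$, each element of $\B\cap p$ includes an element of $\B'\cap p$. It therefore suffices to find $\B'$-limits. Write each element of $\B'$ as a finite intersection of sets $\pi_i^{-1}(U)$, and let $\B_i$ collect the sets $U$ used at index $i$. Every $\B_i$ is countable, and $\B_i$ is empty for all $i$ outside a countable set $J$.

The set $N=\bigcup_{i\in J}q_i^{-1}(\Lim(\emptyset)\diff\Lim(\B_i))$ is null. Let $p\notin N$ have a limit. The $i$th coordinate of that limit is a limit of $q_i(p)$. Hence $q_i(p)$ has a $\B_i$-limit $x_i$: for $i\in J$ because $p\notin N$, and for $i\notin J$ because $\B_i$ is empty. Every subbasic open neighborhood of $x={(x_i)}_{i\in I}$ is in $p$, so $x$ is a limit of $p$. If an element of $\B'$ is in $p$, then so are the sets $\pi_i^{-1}(U)$ that define it, and $x$ lies in each of them. Thus $x$ is a $\B'$-limit of $p$.
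\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
The product is tame by Propositions~\ref{prop:tame} and~\ref{prop:prod}, so it has the extension property. Apply Lemma~\ref{lemma:pi02}.
\end{proof}

We finish with an example that serves two purposes. It shows that coherence is needed in Theorem~\ref{thm:prod}. It also shows that Theorem~\ref{thm:analytic} does not carry over to Borel subspaces of arbitrary locally compact sober spaces.

\begin{proposition}
\label{prop:tree}
There is a compact, locally compact, sober $T_1$ space $Y$ with a countable sober subspace $X$ that lacks the extension property. In particular, $X$ is both saturated and $F_\sigma$ in $Y$.
\end{proposition}
\begin{proof}
Let $X$ be the set of finite binary words, and $Y=X\cup\Omega$. For $s\in X$, let $Y_s$ be the set of words in $Y$ that have $s$ as a prefix. For $b\in\Omega$, let $P_b$ consist of $b$ and its finite prefixes. We call \emph{metric topology} the usual compact metrizable topology on $Y$, in which the sets $Y_s$ and $\{s\}$, $s\in X$, form a base of clopen sets. Call a set \emph{thin} if it is closed in the metric topology and is included in a finite union of sets $P_b$. We give $Y$ the coarser topology whose basic open sets are the sets $Y_s\diff H$ with $H$ thin. This is compact, and it is $T_1$ because singletons are thin.

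\emph{Sobriety.} Two words that are incomparable in the prefix ordering lie in disjoint sets $Y_s$. Every irreducible subset of $Y$ is therefore included in some $P_b$. The topology induced on $P_b$ is the metric one, since its metrically closed subsets are thin. Hence irreducible subsets are singletons, and both $Y$ and $X$ are sober.

\emph{Local compactness.} Each $b\in\Omega$ has a base of neighborhoods of the form $Y_s$, and those are compact. Each $s\in X$ has a base of open neighborhoods of the form
\[
N=\{s\}\cup\bigl(Y_s\diff(P_{b_1}\cup\dots\cup P_{b_k})\bigr),
\]
and we claim that those are compact too. Any open set that contains $s$ covers $N$, except for a subset of a finite union of sets $N\cap P_b$. If $b$ is one of the words $b_i$, then $N\cap P_b\subseteq\{s\}$. Otherwise, $N\cap P_b$ is $Y_s\cap P_b$ minus finitely many finite words. In both cases $N\cap P_b$ is metrically closed, hence compact, and the claim follows.

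\emph{The valuation.} For $U$ open in $X$, let $U^\sharp$ be the open subset of Cantor space made of the infinite words that have a prefix in $U$. The map $U\mapsto U^\sharp$ preserves all unions. If $s\in U$, then $U$ includes $X\cap Y_s\diff H$ for some thin set $H$. Hence, with finitely many exceptions, the infinite words that extend $s$ have all their sufficiently long prefixes in $U$. Since $X$ is countable, the same holds for all but countably many elements of $U^\sharp$. It follows that $(U\cap V)^\sharp$ and $U^\sharp\cap V^\sharp$ differ by a countable set.

Let $\lambda$ be the fair coin measure on $\Omega$. By the above, $\nu(U)=\lambda(U^\sharp)$ defines a continuous valuation on $X$. We have $\nu(X)=\nu(X\diff\{s\})=1$ for every $s\in X$. A measure extending $\nu$ would give mass $1$ to the countable set $X$ and mass $0$ to each of its points, which is impossible.
\end{proof}

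\section{Conclusion}
\label{sec:conc}

The extension property is equivalent to complete Baireness for core-compact spaces, and to sobriety for analytic spaces. For arbitrary spaces, and for arbitrary countably-based $T_0$ spaces, our characterizations (Corollary~\ref{corl:singular}, Theorem~\ref{thm:cb}) are not purely topological, as they refer to valuations or to measures. Proposition~\ref{prop:um} explains the difficulty: any characterization that covers the countably-based Hausdorff spaces must include a characterization of the universally measurable sets.

We leave two questions open. $(i)$ Does every first-countable sober space that is a continuous image of a Polish space have the extension property? Proposition~\ref{prop:tree} shows that first countability cannot simply be omitted. $(ii)$ Which spaces $X$ are such that $X\times Y$ has the extension property whenever $Y$ has it?

\end{document}
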